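\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\DG}[1]{\mathbb D_{#1}}
\newcommand{\A}[1]{\mathbf A_{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{The groups of five maximizing sextics, computed by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Degtyarev's theorems on the fundamental groups of
five maximizing plane sextics with double points. Two of the curves are
treated without equations or braids. For the other three, the monodromy and
the group theory are small enough to be written out in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\PP$ be an irreducible complex sextic, and let
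$\pi_1:=\pi_1(\PP\sm D)$. Zariski~\cite{Zariski} found that this group is
$\Gamma:=\Z_2*\Z_3$ for a generic curve of the form $f_2^3+f_3^2=0$. Today
$\pi_1$ is known for almost all irreducible sextics, see~\cite{AD}. The
essential cases are the \emph{maximizing} curves, those with simple
singularities of total Milnor number~$19$, and the least accessible among them
have no triple point. Five such curves were handled by Degtyarev~\cite{Degt},
with the help of \texttt{Maple} and \texttt{GAP}. We show that these five
groups can be found directly.

\subsection{Principal results}
Put
$\{\alpha,\beta\}_{2k+1}:=(\alpha\beta)^k\alpha(\alpha\beta)^{-k}\beta\inv$.
The remaining terminology is recalled in \S\ref{s.sextics}. We prove the two
theorems of~\cite{Degt}.

\begin{theorem}\label{th.special}
For the $\DG{14}$-special sextic with singularities $3\A6+\A1$, one has
$\pi_1\cong\Z_3\times\DG{14}$.
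\end{theorem}

\begin{theorem}\label{th.torus}
Let $D$ be an irreducible sextic of torus type. If its singularities are
\[
(\A{14}+\A2)+\A3,\quad(\A{14}+\A2)+\A2+\A1,\quad\text{or}\quad
(\A{11}+2\A2)+\A4,
\]
then $\pi_1\cong\Gamma$. If they are $(\A8+3\A2)+\A4+\A1$, then $\pi_1$ has
generators $a,b,c$ and defining relations
\begin{gather}
[b,c]=\{a,b\}_3=\{a,c\}_9=1,\label{eq.Artin}\\
cab\inv cac(ca)^{-2}b=(ac)^2b\inv acba.\label{eq.long}
\end{gather}
\end{theorem}

The proof also explains~\eqref{eq.long}. It is equivalent to
$\{b\inv(ac)^{-2},\,b\inv ab\}_5=1$, the local relation at the point~$\A4$.
We do not decide whether this last group is isomorphic to~$\Gamma$, a question
left open in~\cite{Degt}.

\subsection{Idea of the proof}
In~\cite{Degt}, each curve is projected from a double point. The cubic
resolvent is used to follow the branches over real segments where none of them
is real, the real pictures are found numerically, and the five resulting
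presentations are processed by machine. None of these steps is needed below.

For a sextic of torus type, the kernel of $\pi_1\to\Gamma$ is carried by a
generic member of the pencil spanned by $f_2^3$ and~$f_3^2$. We take this
member close to the triple conic. If the inner singularities are
$\A{14}+\A2$, it can be pushed into a punctured disk. So the kernel is cyclic,
and then it is easily seen to vanish. For $(\A{11}+2\A2)+\A4$, we replace the
pencil of lines with a pencil of conics, in which the four branches are given
by square roots.

For the two remaining curves we keep the pencil of lines, but send the tangent
at the center of projection to infinity and use a parametrization. The real
picture is then read from the sign of one derivative. For $3\A6+\A1$, two
singular fibers and the line at infinity suffice. Only the last curve requires
the whole monodromy.

Several tools are borrowed. Lemma~\ref{lem.fiber} is the standard orbifold form
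of Nori's lemma \cite[Lemma~1.5]{Nori}. The torus pencil is used
in~\cite{ACO,CE} to study its \emph{generic} members (our curves are special
ones), and the Hopf property of~$\Gamma$ is used in the same way as
in~\cite{ACO,Degt}. Reading braids from a real curve is classical,
cf.~\cite{Orevkov.braids}; the group of the special sextic $3\A6$ was found in
this way in~\cite{DO}. The relation at infinity in
Lemma~\ref{lem.infty} appears in~\cite{Degt} in terms of slopes, and the
projection from~$\A8$ is mentioned there as an alternative. Parametrizations of
all irreducible maximizing sextics with double points were first given by
Orevkov~\cite{Orevkov}; the two that we need are verified below.

\subsection{Contents of the paper}
Sections~\ref{S.prelim} and~\ref{S.monodromy} contain two lemmas each.
Theorem~\ref{th.special} is proved in \S\ref{s.A6}, and
Theorem~\ref{th.torus} in \S\S\ref{s.A14}--\ref{s.A8}.

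\subsection{Conventions}
Paths are multiplied from left to right, and meridians run counterclockwise.
The dihedral group $\DG{2n}$ has order~$2n$. The relation
$\{\alpha,\beta\}_{2k+1}=1$ is symmetric in $\alpha,\beta$. It implies that
\begin{equation}\label{eq.center}
(\alpha\beta)^{2k+1}=\bigl((\alpha\beta)^k\alpha\bigr)^2,
\text{ and this element commutes with $\alpha$ and $\beta$}.
\end{equation}

\section{Preliminaries}\label{S.prelim}

\subsection{Special classes of sextics}\label{s.sextics}
As $D$ is irreducible, its meridians are conjugate. They generate~$\pi_1$, and
$H_1(\pi_1)=\Z_6$. The curve is \emph{$\DG{14}$-special} if $\pi_1$ maps
onto~$\DG{14}$. It is of \emph{torus type} if it has an equation
$f_2^3+f_3^2=0$ with $\deg f_i=i$. The points $f_2=f_3=0$ are the \emph{inner}
singularities, and we list them in parentheses. At an inner double point the
cubic $f_3=0$ is smooth. If the cubic is smooth and meets the conic with
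multiplicity~$k$, the point is of type~$\A{3k-1}$.

\begin{lemma}\label{lem.central}
Let $K$ be the kernel of an epimorphism $\pi_1\to G$. If $G=\Gamma$, then
$K=[\pi_1,K]$. If $G=\DG{14}$, then $K/[\pi_1,K]$ maps isomorphically onto
$\Z_3\subset H_1(\pi_1)$.
\end{lemma}

\begin{proof}
Use the exact sequence $H_2(G)\to K/[\pi_1,K]\to H_1(\pi_1)\to H_1(G)\to0$.
In both cases $H_2(G)=0$, whereas $H_1(\Gamma)=\Z_6$ and $H_1(\DG{14})=\Z_2$.
\end{proof}

\subsection{Known results}\label{s.known}
Like~\cite{Degt}, we rely on the lattice theoretic classification of
maximizing sextics (Shimada~\cite{Shimada}; see \cite[\S2]{AD} for the
published lists). We need only the following statement: \emph{each of the sets
\[
3\A6+\A1,\qquad\A{11}+2\A2+\A4,\qquad\A8+3\A2+\A4+\A1
\]
is realized by exactly one irreducible sextic, up to projective equivalence.}
Thus, in these three cases we may work with any model.

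\subsection{Pencils}
\begin{lemma}[cf.~\cite{Nori}]\label{lem.fiber}
Let $\phi\colon U\to\C$ be a surjective regular function on a smooth connected
surface, with connected generic fiber~$F$. Let $m_s$ be the greatest common
divisor of the multiplicities of the components of $\phi\inv(s)$. Then the
image of $\pi_1(F)$ is normal in $\pi_1(U)$, and the quotient is the free
product of the groups~$\Z_{m_s}$, generated by loops about the points~$s$.
\end{lemma}

\begin{proof}
Outside a finite set $S\subset\C$, the map is a fiber bundle. Hence, the image
of $\pi_1(F)$ is normal in $\pi_1(U\sm\phi\inv(S))$, with quotient
$\pi_1(\C\sm S)$. Restoring the fibers over~$S$ kills the meridians of their
components. For a component of multiplicity~$m$, the meridian projects to the
$m$-th power of a loop about~$s$.
\end{proof}

Let $D$ be of torus type, with an inner cusp~$Q$. Apply the lemma to
$\phi:=f_2^3/(f_2^3+f_3^2)$ on $\PP\sm D$. A generic member of this pencil is
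irreducible, because $D$ is. Since $f_2,f_3$ are local coordinates at~$Q$, we
have $m_0=3$, $m_1=2$, and $m_s=1$ otherwise. We obtain an exact sequence
\begin{equation}\label{eq.exact}
\pi_1(F)\longrightarrow\pi_1\longrightarrow\Gamma\longrightarrow1.
\end{equation}

\section{The braid monodromy}\label{S.monodromy}

\subsection{Canonical bases}\label{s.bases}
For two elements $\alpha,\beta$ of a group, define
$\mu_i=\mu_i(\alpha,\beta)$, $i\in\Z$, by
\[
\mu_0=\alpha,\quad\mu_1=\beta,\quad\mu_i\mu_{i+1}=\alpha\beta;
\qquad\text{then}\quad\mu_{i+2}=(\alpha\beta)\inv\mu_i(\alpha\beta).
\]
If $\mu_{i+n}=\mu_i$ for one~$i$, then the sequence has period~$n$. For
odd~$n$ this means that $\{\alpha,\beta\}_n=1$, and for $n=2$, that
$[\alpha,\beta]=1$.

Consider a finite subset of~$\C$ consisting of real points and at most one
conjugate pair. Take a real base point to the right of it. Let
$r_1,r_2,\ldots$ be the meridians of the real points, numbered from right to
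left, whose paths follow the real axis and pass just below the preceding
points. Let $r_+,r_-$ be the meridians of the non-real points, if any, with
paths in the upper and lower half-planes. This is the \emph{canonical basis}.
The product $\omega:=r_+r_1r_2\cdots r_-$ is a large circle.

Take two real points with canonical basis $(\alpha,\beta)$ and rotate them
about their midpoint. A quarter turn carries the basis to the canonical one.
After a half turn, the canonical basis is $(\beta,\beta\inv\alpha\beta)$.
By iteration,
\begin{equation}\label{eq.rotation}
\text{after a rotation by $k\pi$ or $k\pi+\tfrac\pi2$, the canonical basis is
$(\mu_k,\mu_{k+1})$}.
\end{equation}

\subsection{Real singular fibers}
Let $D\cap\C^2$ be given by a real polynomial in $x,y$ which is monic of degree
four in~$y$. Choose $M$ so that all singular fibers lie over $|x|<M$, and take
the base points in the section $y=R$, where $R\gg M^2$. Bases can then be
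transported along paths in the $x$-line. By the Zariski--van Kampen
theorem~\cite{vanKampen}, $\pi_1(\C^2\sm D)$ is generated by a basis over
$x=M$. The defining relations state that the transport along a loop is
trivial, and it suffices to take loops generating the fundamental group of
the disk $|x|\le M$ punctured at the singular values.

We regard a simple vertical tangency as a point of type~$\A0$.

\begin{lemma}\label{lem.real}
Assume that, as $x$ tends to a real value from one side, only the real points
number $j$ and $j+1$ collide, at a point of type~$\A m$. Let $(r_i)$ and
$(r_i')$ be the canonical bases on this side and on the other one, and let
$\mu_i:=\mu_i(r_j,r_{j+1})$. Then the relation from this fiber is
$\mu_{m+1}=\mu_0$. If $m=1$, the new basis is the old one with $r_j,r_{j+1}$
interchanged. If $m=2k$ and all four points are initially real, then
\[
r'_+=(r_1\cdots r_{j-1})\,\mu_k\,(r_1\cdots r_{j-1})\inv,\qquad
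r'_-=\mu_{k+1},
\]
and the new meridians of the two other points are $r_i$ for $i<j$ and
$r'_-r_i(r'_-)\inv$ for $i>j+1$.
\end{lemma}

\begin{proof}
Along a small counterclockwise semicircle the pair rotates by $(m+1)\pi/2$.
Apply~\eqref{eq.rotation} to the circle and to the semicircle. The
conjugations move the path of the upper point above the first $j-1$ real
points, and the paths of the later real points above the lower point.
\end{proof}

\subsection{The line at infinity}
Assume in addition that, as $x\to\infty$, there are two \emph{large} and two
\emph{small} branches, of the form
\begin{equation}\label{eq.branches}
y=q(x)\pm\kappa x^{7/2-n}(1+o(1))\qquad\text{and}\qquad
y=\kappa_ix+O(1),\quad i=1,2.
\end{equation}
Here $n=3$ or~$4$, $q$ is a real monic quadratic polynomial, and $\kappa\ne0$,
$\kappa_1\ne\kappa_2$ are real. The large branches form a point of
type~$\A{2n}$ at infinity. They are real over $x=M$ and conjugate over $x=-M$.

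\begin{lemma}\label{lem.infty}
Let $(r_1,r_2,r_3,r_4)$ and $(r'_+,r'_1,r'_2,r'_-)$ be the canonical bases
over $M$ and~$-M$. Put $\rho:=r_1r_2$ and $\mu_i:=\mu_i(r_1,r_2)$.
\begin{enumerate}
\item
The group $\pi_1$ is the quotient of $\pi_1(\C^2\sm D)$ by the relation
$r_3r_4=\rho^{-2}$, that is, $\omega=\rho\inv$.
\item
Modulo this relation, the transport along the upper and lower halves of the
circle $|x|=M$ gives, respectively,
\[
(r'_+,r'_-)=(\mu_{-n-1},\mu_{-n})\quad\text{and}\quad
(r'_+,r'_-)=(\mu_n,\mu_{n+1}).
\]
In both cases $r'_2=r'_-\,\rho r_3\rho\inv(r'_-)\inv$.
\end{enumerate}
In particular, $\{r_1,r_2\}_{2n+1}=1$ in~$\pi_1$.
\end{lemma}

\begin{proof}
Over $|x|=M$ use the fiber coordinate $\eta:=y/x^2$. The large points stay in a
small disk about $\eta=1$, and the small ones in a small disk about $\eta=0$.
Let $\theta$ be the loop $|x|=M$, $\eta=R/M^2$. The contractible loop $y=R$
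equals $\theta\omega^{-2}$. For a large constant~$C$, the loop $y=Cx$ is an
inverse meridian of the line at infinity, and it is freely homotopic to
$\theta(r_3r_4)\inv$. So restoring this line adds the relation
$\omega^2=r_3r_4$. Since $\omega=\rho r_3r_4$, this proves~(1).

Along the upper semicircle, in the coordinate~$\eta$, the large pair rotates by
$(\frac32-n)\pi$ and the small pair by~$-\pi$. Keep the base point at
$\eta=R/M^2$ for the moment. By~\eqref{eq.rotation}, the new basis of the
large pair is $(\mu_{1-n},\mu_{2-n})$, and the second meridian of the small
pair is~$r_3$. The actual base point $\eta=R/x^2$ makes one clockwise turn,
which replaces each element~$g$ with $\omega\inv g\omega=\rho g\rho\inv$. This
gives $(\mu_{-n-1},\mu_{-n})$ and $\rho r_3\rho\inv$.

Along the lower semicircle all rotations are reversed. We obtain
$(\mu_{n-2},\mu_{n-1})$ and $\mu_2(r_3,r_4)=\rho^2r_3\rho^{-2}$, and then apply
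$g\mapsto\rho\inv g\rho$. In both cases it remains to conjugate the meridians of
the small pair by~$r'_-$, as in Lemma~\ref{lem.real}.
\end{proof}

\section{The computation}

\subsection{The set of singularities $3\A6+\A1$}\label{s.A6}
Consider the curve parametrized by
\begin{gather*}
z_0=t^2(t^2+3t+3),\qquad z_1=t^2(t+1)^2(t^2-t+1),\\
z_2=(t+1)^2(3t^2+3t+1).
\end{gather*}
We have $z_2-3z_0=t^2+5t+1$, and we use the affine coordinates
\begin{align*}
x&:=z_0/(t^2+5t+1)=t^2-2t+12-58t\inv+\cdots,\\
y&:=z_1/(t^2+5t+1)=t^4-4t^3+19t^2-90t+\cdots.
\end{align*}
Then $y=x^2-9x+56t+O(1)$, so $t=\infty$ is a point~$\A6$. The substitution
$t\mapsto-1/(t+1)$ permutes the $z_i$ cyclically, up to a common factor. Hence
$t=0$ and $t=-1$ are also points~$\A6$. Both roots of $t^2+t+1$ map to
$(-\frac12,-\frac12)$. These points exhaust the arithmetic genus~$10$.
Therefore, the curve is a sextic with singularities $3\A6+\A1$, and
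\eqref{eq.branches} holds with $n=3$.

Let $\tau_-<\tau_+<0$ be the finite poles of~$x$; between them $x<0$. We have
\[
\frac{dx}{dt}=\frac{2t(t+1)(t^3+8t^2+9t+3)}{(t^2+5t+1)^2}.
\]
The cubic has discriminant $-231$, hence one real root~$t_0$. It lies in
$(-\infty,\tau_-)$, because $x\to+\infty$ at both ends of this interval. Thus,
the real curve over $x\ge0$ consists of four monotone arcs, which do not cross.
The arcs $(-\infty,t_0)$ and $(t_0,\tau_-)$ meet at a vertical tangency over
$x(t_0)>0$. The arcs $(\tau_+,0)$ and $(0,+\infty)$ meet at the point~$\A6$
over $x=0$. There are no other singular fibers over $x\ge0$, as a fiber through
both non-real critical points would have no real point.

Of the two arcs meeting at the tangency, one is large and the other is small.
Being adjacent, they have numbers $2$ and~$3$. Put $a:=r_1$, $b:=r_2$,
$\rho:=ab$. Lemmas~\ref{lem.real} and~\ref{lem.infty} give $r_3=b$ and
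$br_4=\rho^{-2}$. To the left of the tangency, the two real points have
meridians $a$ and $c:=br_4b\inv=\rho^{-3}a$. Hence $\pi_1$ is generated by
$a,b$, and
\[
\{a,b\}_7=\{a,c\}_7=1.
\]

By~\eqref{eq.center}, $\rho^7$ is central. Since $ca\inv=\rho^{-3}$, the group
is also generated by $a,c,\rho^7$; so $(ca)^7$ is central as well. Let $Z$ be
the subgroup generated by these two central elements. As $ac\inv a=\rho^3a$,
in $\pi_1/Z$ we have
\begin{equation}\label{eq.A6}
(ca\inv)^7=(ac\inv a)^2=1.
\end{equation}
In this quotient put $\xi:=(ca)^3c$, $s:=(ca)^4$, and $s':=\xi s\inv\xi$. Then
$\xi^2=s^7=1$, $a=\xi s$, and $c=s\xi$. The relations~\eqref{eq.A6} become
\[
(ss')^7=1,\qquad ss's=s'ss'.
\]
Now $s$ commutes with $(ss')^7$ and with $(ss')^3$, hence with~$s'$. Therefore
$s=s'$, and $\pi_1/Z$ is a quotient of~$\DG{14}$.

The curve is $\DG{14}$-special and $\DG{14}$ has trivial center. It follows
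that $Z$ is the kernel of $\pi_1\to\DG{14}$. By Lemma~\ref{lem.central}, $Z$
maps isomorphically onto $\Z_3\subset H_1(\pi_1)$. So the natural map
$\pi_1\to\Z_3\times\DG{14}$ is bijective, and Theorem~\ref{th.special} is
proved.\qed

\subsection{The sets of singularities $(\A{14}+\A2)+\A3$ and
$(\A{14}+\A2)+\A2+\A1$}\label{s.A14}
The conic $f_2=0$ cuts on the cubic $f_3=0$ the divisor $5P+Q$, where $P$ is
the point~$\A{14}$ and $Q$ is the inner cusp. The conic is irreducible.
Otherwise, its components would cut $3P$ and $2P+Q$, and the cubic would have
two tangents at~$P$. Let $K$ be the kernel of $\pi_1\to\Gamma$.
By~\eqref{eq.exact}, it is the image of the fundamental group of
$F:=\{f_2^3=\epsilon f_3^2\}\sm\{P,Q\}$, where $\epsilon\ne0$ is small.

\smallskip
\emph{Step 1: $K$ is cyclic.}
Choose local coordinates $(\xi,v)$ at~$P$ such that $f_3=v$ and
$f_2=\xi^5+vg$, where $g$ is a unit. Put $\lambda:=|v|^{2/3}$. In a small
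bidisk~$B$ about~$P$ we have $|f_2-\xi^5|\le\lambda/4$. Note that
$|f_2|=\lambda$ on~$D$ and $|f_2|=|\epsilon|^{1/3}\lambda$ on~$F$. Hence, the
set
\[
W:=B\cap\{|\xi|^5<\lambda/2\}
\]
misses~$D$ and contains $F\cap B$. It deformation retracts onto the punctured
disk $\xi=0$. So $\pi_1(W)$ is generated by $\rho=ab$, where $a,b$ are the
standard meridians at~$P$, satisfying $\{a,b\}_{15}=1$.

Now take the tangent to the conic at~$P$ for the line at infinity. The affine
conic is a copy of~$\C$, on which $f_3$ has degree $6-5=1$. Hence, $(f_2,f_3)$
are coordinates in a neighborhood of the disk $\{f_2=0,\ |f_3|\le T\}$. Fix
$T$ so large that the rest of the conic lies well inside~$B$. For small~$\epsilon$,
the part of~$F$ in this neighborhood is the punctured disk
$\{f_2^3=\epsilon f_3^2,\ 0<|f_3|\le T\}$, and the rest of~$F$ lies in~$B$.
Retracting the punctured disk to its boundary, we push $F$ into~$W$. Thus,
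$K\subset\langle\rho\rangle$. The function $\phi=f_2^3/(f_2^3+f_3^2)$ has a
simple zero on the disk $\xi=0$, so the image of~$\rho$ in~$\Gamma$ has
order~$3$. Therefore, $K=\langle\rho^3\rangle$.

\smallskip
\emph{Step 2: $|K|$ divides~$5$.}
Write $K$ additively. As $\operatorname{Aut}K$ is abelian, all meridians act
on~$K$ by the same automorphism~$\sigma$, and $\sigma^2=1$ because $ab$
centralizes~$K$. Lemma~\ref{lem.central} gives $K=(\sigma-1)K$. It follows that
$\sigma=-1$ and $K=2K$. On the other hand, $\sigma$ fixes the generator
$\rho^{15}$ of $5K$, see~\eqref{eq.center}. Hence $5K=10K=0$.

\smallskip
\emph{Step 3: $K$ is trivial.}
Suppose that $|K|=5$. The generators of order $2$ and~$3$ of~$\Gamma$ lift to
elements of the same orders, so $\pi_1=K\rtimes\Gamma$. This group maps onto
$\DG{10}$, with the meridians going to reflections. We exclude this by the
usual lattice argument, cf.~\cite{Degt.Oka}.

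Let $X$ be the $K3$-surface resolving the double plane branched over~$D$. Let
$E$ be the exceptional divisor, $\Sigma:=H_2(E)$, and $\tilde\Sigma$ the
primitive hull of~$\Sigma$ in $H_2(X)$. The subgroup of index~$2$ in~$\pi_1$
maps onto~$\Z_5$, and this map kills the squares of the meridians. Hence,
$H_1(X\sm E)$ maps onto~$\Z_5$. By duality,
\[
H_1(X\sm E)=H^3(X,E)=\operatorname{Coker}[H^2(X)\to\Sigma^*]
=\Sigma^*/\tilde\Sigma^*.
\]
So $5$ divides $[\tilde\Sigma:\Sigma]$, and $25$ divides $\det\Sigma$. But
$|\det\Sigma|$ is $15\cdot3\cdot4$ or $15\cdot3\cdot3\cdot2$. This
contradiction shows that $\pi_1\cong\Gamma$.\qed

\subsection{The set of singularities $(\A{11}+2\A2)+\A4$}\label{s.A11}
Put $h_0(u):=1-15u-45u^2-5u^3$ and
\[
h(s):=(1-s)^5(1+5s)=h_0(s^2)+8s^3(3s^2+5).
\]
Let $C$ be the irreducible curve $u=s^2$, $w^2=h(s)$ in the $(u,w)$-plane. It
has a point~$\A4$ at $(1,0)$, a vertical tangency at $(\frac1{25},0)$, two
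cusps at $(0,\pm1)$, and two nodes at $(-\frac53,\pm w_0)$. Here
$w_0^2=h_0(-\frac53)=-\frac{2048}{27}$, and we take $\operatorname{Im}w_0>0$.
There are no other singular points, since $h(s)=h(-s)$ only for $u=0,-\frac53$.

Substitute $u=(y-9x^2)/5$ and $w=(3u+5)x+w_0$. This identifies the
$(x,y)$-plane with a chart of the blow-up of the node $(-\frac53,w_0)$. The
proper transform of~$C$ is the curve $D$ given by $v^2=64u^3$, where
\[
v:=\frac{w^2-h_0(u)}{3u+5}=\frac{uy}3+5x^2+2w_0x+c_1u+c_0
\]
for some constants $c_0,c_1$. Since $u$ and $v$ have degrees $2$ and~$3$ in
$x,y$, this is an irreducible sextic of torus type. Its affine singularities
are $2\A2+\A4$. The conic and the cubic meet transversally at the two cusps,
hence with multiplicity~$4$ at the point at infinity of the $y$-axis, where the
cubic is smooth. This is a point~$\A{11}$. The leading form of $v^2-64u^3$ is
$x^4$ times a nondegenerate form prime to~$x$, so the other two points at
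infinity are smooth. Thus, $D$ is the required curve.

We work in the fibers $u=\text{const}$, with the base point $w=0$. For
$0<u<\frac1{25}$, the four points $\pm\sqrt{h(\pm s)}$ are real. Let
$(m,\beta)$ be the canonical basis of the negative pair, and let $(m',\alpha)$
be its image under $w\mapsto-w$. These four elements generate~$\pi_1$, by
Lemma~\ref{lem.fiber} applied to $u$ on $\C^2\sm D$.

At $u=\frac1{25}$ the two middle points collide, so $m'=m$. As $u$ passes
above~$\frac1{25}$, they turn clockwise onto the imaginary axis, away from the
paths of $\alpha$ and~$\beta$. The other two points remain real and collide at
$u=1$. Hence
\begin{equation}\label{eq.five}
\{\alpha,\beta\}_5=1.
\end{equation}
The cusps give $\{m,\alpha\}_3=\{m,\beta\}_3=1$. With
$\alpha':=\alpha\inv m\alpha$ and $\beta':=\beta\inv m\beta$, this reads
\begin{equation}\label{eq.cusps}
m\alpha=\alpha\alpha'=\alpha'm,\qquad m\beta=\beta\beta'=\beta'm.
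\end{equation}

As $u$ passes above~$0$, both pairs rotate by $3\pi/2$. For $-\frac53<u<0$ the
value $h(s)$ is not real, so each open quadrant contains one point.
By~\eqref{eq.rotation}, the meridians with straight paths are
$\alpha',\beta,\beta',\alpha$, in the usual order of the quadrants. At
$u=-\frac53$ the upper points collide at~$w_0$ and the lower ones at~$-w_0$.

Let $\gamma$ be a small loop about $u=-\frac53$ in the section $w=0$. At each
node, the curve and the fiber form an ordinary triple point. The local
fundamental group of such a point has a central element, the Hopf fiber, which
is a meridian of the exceptional divisor of the blow-up. At our two nodes these
elements are $\gamma\alpha'\beta$ and $\gamma\beta'\alpha$. The first one is
trivial in~$\pi_1$, because its divisor lies in the $(x,y)$-plane. The second
one commutes with $\beta'$ and~$\alpha$. Consequently,
\[
(\alpha'\beta)g(\alpha'\beta)\inv=(\beta'\alpha)g(\beta'\alpha)\inv
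\qquad\text{for }g=\beta',\alpha.
\]
For $g=\beta'$, the left hand side is $\alpha$ by~\eqref{eq.cusps}; so
$\{\beta',\alpha\}_3=1$. For $g=\alpha$, the right hand side is then
$\alpha\inv\beta'\alpha$, and we obtain
\[
\beta\alpha\beta\inv=(\alpha\alpha')\inv\beta'(\alpha\alpha')
=(m\alpha)\inv\beta'(m\alpha)=\alpha\inv\beta\alpha.
\]
Together with~\eqref{eq.five}, this shows that the sequence
$\mu_i(\alpha,\beta)$ has periods $3$ and~$5$. Hence $\alpha=\beta$.

Thus, $\pi_1$ is generated by $m,\alpha$, and $\{m,\alpha\}_3=1$. The element
$z:=(m\alpha)^3$ is central, and $\pi_1/\langle z\rangle$ is a quotient
of~$\Gamma$. As $\Gamma$ has trivial center, \eqref{eq.exact} gives
epimorphisms $\Gamma\to\pi_1/\langle z\rangle\to\Gamma$. Both are bijective,
since $\Gamma$ is Hopfian. So the kernel of $\pi_1\to\Gamma$ is central, and it
is trivial by Lemma~\ref{lem.central}.\qed

\subsection{The set of singularities $(\A8+3\A2)+\A4+\A1$}\label{s.A8}
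Consider the curve
\begin{align*}
x&=\frac{t^2(t^2+t-3)}{t^2-t-1}=t^2+2t+2t\inv+2t^{-2}+4t^{-3}+\cdots,\\
y&=\frac{t^4(t^2+3t+3)}{t^2-t-1}=t^4+4t^3+8t^2+12t+20+32t\inv+\cdots.
\end{align*}
At $t=\infty$ we have $y=x^2+4x+8+8t\inv+\cdots$, a point~$\A8$. At $t=0$ we
have $x=3t^2+\cdots$ and $3y+x^2=-24t^5+\cdots$, a point~$\A4$. Further,
\[
\frac{dx}{dt}=\frac{2t(t-1)(t^3-3t-3)}{(t^2-t-1)^2},\qquad
\frac{dy}{dt}=\frac{4t^3(t+1)(t^3-3t-3)}{(t^2-t-1)^2},
\]
so the three roots of $t^3-3t-3$ are singular. Both roots of $t^2+3t-9$ map to
$(\frac{27}2,243)$. These points exhaust the arithmetic genus. Hence, the
singularities are $\A8+3\A2+\A4+\A1$, and \eqref{eq.branches} holds with $n=4$.

Let $\tau_\pm:=(1\pm\sqrt5)/2$, and let $t_0\in(2,3)$ be the only real root of
the cubic. Put $x_0:=x(t_0)$. The real curve consists of six monotone arcs:
\[
\begin{array}{c|c|c|c}
\text{arc}&t&x&\text{sign of }y\\\hline
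\mathrm{I}&(-\infty,\tau_-)&+\infty\searrow-\infty&+\\
\mathrm{II}&(\tau_-,0)&+\infty\searrow0&-\\
\mathrm{III}&(0,1)&0\nearrow1&-\\
\mathrm{IV}&(1,\tau_+)&1\searrow-\infty&-\\
\mathrm{V}&(\tau_+,t_0)&+\infty\searrow x_0&+\\
\mathrm{VI}&(t_0,+\infty)&x_0\nearrow+\infty&+
\end{array}
\]
The node, $t=(-3\pm3\sqrt5)/2$, is the crossing of I and~V. As a fiber has only
four points, we have $1<x_0<\frac{27}2$. The two non-real cusps cannot share a
real fiber, since every real fiber meets~I. So there is one singular value in
each open half-plane.

Over $x=M$, the arcs I,~VI are large, II,~V are small, and I,~V are adjacent.
Their order by decreasing~$y$ is therefore VI, I, V, II. Over $0<x<1$, the
arc~I is on top and III is adjacent to both II and~IV. As $x\to0$, only II
and~III tend to $y=0$. So the order there is I, II, III, IV.

Denote the canonical basis over~$M$ by $(a,c,b,d)$, and put $\rho:=ac$ and
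$\mu_i:=\mu_i(a,c)$. The relation at infinity is $d=b\inv\rho^{-2}$. We move
to the left along the real axis and apply Lemma~\ref{lem.real} four times.

\smallskip
\emph{The node, $x=\frac{27}2$.} The relation is $[b,c]=1$, and the basis
becomes $(a,b,c,d)$.

\smallskip
\emph{The cusp, $x=x_0$.} The relation is $\{a,b\}_3=1$. Put
\[
e:=b\inv ab=aba\inv=\rho b\rho\inv.
\]
The basis becomes $(r_+,r_1,r_2,r_-)=(b,\,ece\inv,\,ede\inv,\,e)$. Its product
is $becd=\rho\inv$. We note two consequences of the relations found so far:
\begin{equation}\label{eq.two}
\begin{gathered}
ecde=b\inv\rho\inv e=\rho\inv,\\
ded\inv=b\inv\rho\inv b\rho b=c\inv(ab)\inv b(ab)c=c\inv ac=\mu_2.
\end{gathered}
\end{equation}

\emph{The tangency, $x=1$.} Here the lemma is read backwards, with $j=3$. The
new basis is $(ece\inv,\,ede\inv,\,r_3,\,e)$, and the relation is $r_3=e$.
Since the product of the basis is~$\rho\inv$, this relation already follows
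from~\eqref{eq.two}.

\smallskip
\emph{The point $\A4$, $x=0$.} Here $j=2$, and the sequence of the colliding
pair begins with $ede\inv,\,e,\,d,\,d\inv ed$. The relation is $\{e,d\}_5=1$,
that is, $d=(ed)^2e(ed)^{-2}$. By~\eqref{eq.two}, we have
$ece\inv(ed)^2=\rho\inv d$. So the basis over $x<0$ satisfies
\begin{equation}\label{eq.left}
\begin{aligned}
r_+&=(ece\inv)d(ece\inv)\inv=\rho\inv ded\inv\rho=\mu_4,\\
r_-&=d\inv ed=\rho^2a\rho^{-2}=\mu_{-4},\\
r_2&=r_-er_-\inv=r_-\,\rho b\rho\inv r_-\inv.
\end{aligned}
\end{equation}

It remains to account for the two non-real singular fibers. Their relations
state that the basis~\eqref{eq.left} agrees with its two descriptions in
Lemma~\ref{lem.infty}(2). The element~$r_1$ need not be compared, as the
product of the basis is fixed. The upper semicircle gives $\mu_4=\mu_{-5}$, and
the lower one gives $\mu_{-4}=\mu_5$. Each is equivalent to $\{a,c\}_9=1$. All
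singular fibers have now been used, and
\[
\pi_1=\bigl\langle a,b,c\bigm|[b,c]=\{a,b\}_3=\{a,c\}_9=\{d,e\}_5=1\bigr\rangle,
\]
where $d=b\inv(ac)^{-2}$ and $e=b\inv ab$.

Finally, we compare the last relation with~\eqref{eq.long}, assuming
only~\eqref{eq.Artin}. Put $p:=acec$. The two sides of~\eqref{eq.long} are
$cp(ce)^{-2}$ and $acpa$, so \eqref{eq.long} says that $p=c\inv ac\,p^2e$.
By~\eqref{eq.two}, $p=(de)\inv$ and $c\inv ac=ded\inv$. After this substitution
the relation becomes $d(de)^{-2}=(de)^{-2}e$, which is $\{d,e\}_5=1$. This
completes the proof of Theorem~\ref{th.torus}.\qed

\end{document}
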